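# The exact range of optimal graph joining as an isomorphism test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoàng, McGoff, Nobel, Xiang and Yi introduced the optimal graph joining (OGJ) linear program and gave sufficient conditions for it to detect and identify graph isomorphisms. We prove necessary and sufficient conditions. We characterize zero cost for arbitrary weights and labels. We then classify, by three deletion rules checkable in polynomial time, the weighted graphs for which OGJ with colour-refinement labels detects and identifies isomorphism against every graph. We also characterize identification for asymmetric, locally injective and vertex-transitive graphs.

## 1. Introduction

### Setting

As in [1], a *graph* $G=(U,\alpha,\psi)$ consists of a finite set $U$, a symmetric function $\alpha:U^2\to[0,1]$ of total mass 1, and vertex labels $\psi$. Loops are allowed. We assume $p(u)=\sum_{u'}\alpha(u,u')>0$ for all $u$, and put $P(u,u')=\alpha(u,u')/p(u)$. A label consists of a given primary label and an isomorphism-invariant secondary label.

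Let $H=(V,\beta,\psi)$ have the corresponding data $q,Q$. A *joining* is a symmetric nonnegative function $\gamma$ on $(U\times V)^2$ whose degree function $r$ is a coupling of $p$ and $q$, and which satisfies
$$\sum_{v'}\gamma((u,v),(u',v'))=P(u,u')r(u,v),\qquad \sum_{u'}\gamma((u,v),(u',v'))=Q(v,v')r(u,v).$$
Let $\mathcal Z(G,H)$ be the set of zero-cost joinings, those with $r(u,v)=0$ whenever $\psi(u)\ne\psi(v)$.

For an isomorphism $f$, exactly one joining $\gamma_f$ has $r$ supported on the graph of $f$. It is an extreme point of $\mathcal Z(G,H)$. Thus OGJ *detects and identifies* isomorphism on a family, in the sense of [1], precisely when
$$\mathcal Z(G,H)=\operatorname{conv}\{\gamma_f: f\in\operatorname{Iso}(G,H)\}\tag{1}$$
for all $G,H$ in the family.

Call $G$ **exact** if (1) holds for $H=G$. Identification on a family means that all its members are exact. Call $G$ **solved** if (1) holds for every graph $H$.

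### Previous results

The strongest guarantees I know of are those of [1], which proves detection and identification within the following families:

* connected graphs whose labels are injective on every neighbourhood ("locally injective") and include a label used exactly once (a "magic symbol");
* weighted trees with *multiweight* labels, which record the multiset of incident weights;
* families obtained from such families by suitably labelled gluings. These include forests whose labels also record the weight of each component.

That paper also shows, using [3], that OGJ is at least as strong as colour refinement. The follow-up [2] studies disjointness and common factors.

For the classical relaxation $AX=XB$ with $X$ doubly stochastic, feasibility is equivalent to indistinguishability by colour refinement [4, 5]. The *amenable* graphs, which colour refinement distinguishes from all other graphs, were classified in [6, 7]. Their classical polytope is integral [6]. We show that the corresponding statement for OGJ is false, and determine when it holds.

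### New results

Define colours by $c_0=\psi$ and
$$c_{t+1}(u)=\big(c_t(u),\ \text{law of }c_t(u')\text{ for }u'\sim P(u,\cdot)\big),\qquad c=(c_t)_{t\ge0}.$$
The classes of $c$ are the **cells**. They are the probabilistic bisimulation classes [8]. The quotient $\bar G$ has the cells as vertices, their inherited labels, and weights $\bar\alpha(C,D)=\alpha(C\times D)$.

**Theorem A (detection).** For arbitrary labels, every zero-cost joining has $r$ supported on pairs with $c(u)=c(v)$. Moreover, the following are equivalent:

1. $\mathcal Z(G,H)\neq\emptyset$;
2. $c$ has the same law under $p$ and under $q$;
3. $\bar G\cong\bar H$.

Call $G$ **uniform** if $p$ is constant on cells and, for any two cells (possibly equal), the edges between them have equal weights and are either all loops or all non-loops. The **skeleton** of a uniform graph is obtained by forgetting weights and loops and colouring each vertex by its cell.

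A skeleton is **peelable** if the following operations reduce it to the empty graph.

* **(R1)** Delete a cell with one vertex.
* **(R2)** Delete a cell $D$ that is adjacent to exactly one other cell $C$, provided that (a) $D$ contains no edge or $|D|=2$, and (b) each vertex of $D$ has exactly one neighbour in $C$ or $|C|=2$.
* **(R3)** Delete one of the following, provided it has no edges to the rest of the graph: a cell inducing an edgeless graph, a perfect matching, or a cycle of length 3, 4 or 5; or two cells that are the two sides of an induced hexagon.

The **refined label** $w=(w_t)_{t\geq 0}$ is the weighted colour-refinement colour. Here $w_0(u)$ consists of the primary label and $\alpha(u,u)$, and
$$w_{t+1}(u)=\big(w_t(u),\ \{\!\{(\alpha(u,u'),w_t(u')):u'\ne u,\ \alpha(u,u')>0\}\!\}\big).$$

**Theorem B (main theorem).** With refined labels, a weighted graph is solved if and only if it is uniform and its skeleton is peelable. For rational weights this can be decided in polynomial time. Within the class of simple unweighted graphs, the same classification holds with the multiweight labels of [1], and uniformity is automatic.

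Coarser labels only enlarge $\mathcal Z(G,H)$. The condition in Theorem B is therefore necessary for every labelling that is a function of $w$.

**Theorem C (identification).** For arbitrary labels:

1. An asymmetric graph is exact if and only if all its cells are singletons. On any family of graphs with singleton cells, OGJ also detects isomorphism.
2. A connected graph with locally injective labels is exact if and only if its cells are the orbits of its automorphism group.
3. An exact graph is uniform. In its skeleton, each cell induces a graph of degree at most 2, and the edges between two cells of equal size form a graph of degree at most 2. A vertex-transitive simple unweighted graph is exact if and only if its degree is at most 2.

Part 1 contains the magic-symbol theorem of [1]. Indeed, a magic symbol gives a singleton cell $\{u\}$. Every adjacent cell lies in the neighbourhood of $u$, so it is a singleton by local injectivity. By connectedness all cells are singletons.

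**Corollary D.** With multiweight labels alone, (1) holds for every weighted labelled forest $G$ and every loopless graph $H$.

Theorem A combines two standard ideas: the coupling description of bisimulation (see [9]) and the relatively independent joining of ergodic theory. Section 4 adapts Birkhoff-type arguments in the style of [4]. The main new work is in Sections 5 and 6. I do not classify all graphs that are exact but not solved, although Proposition 3 gives two-way reduction rules for them.

## 2. Zero-cost joinings

**Proof of Theorem A.** Let $\gamma$ have zero cost. We show by induction that $c_t(u)=c_t(v)$ whenever $r(u,v)>0$. The case $t=0$ is the hypothesis. If $r(u,v)>0$, then $\gamma((u,v),\cdot)/r(u,v)$ couples $P(u,\cdot)$ and $Q(v,\cdot)$. By symmetry of $\gamma$, this coupling is supported in $\operatorname{supp}r$. The two laws of $c_t$ therefore agree, which completes the induction. Since $r$ couples $p$ and $q$, we obtain 1⇒2.

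The partitions of $U\sqcup V$ by $c_t$ stabilize. Hence the colour $c$ of a vertex determines the law of the colour after one step. This gives 2⇒3.

Assume 3 and identify corresponding cells. Put $m(C)=\sum_D\bar\alpha(C,D)=p(C)=q(C)$. For $u,v\in C$ and $u',v'\in D$ with $\bar\alpha(C,D)>0$, set
$$\gamma^*((u,v),(u',v'))=\frac{\alpha(u,u')\beta(v,v')}{\bar\alpha(C,D)}.\tag{2}$$
Set all other entries to zero. This function is symmetric. Since $\beta(\{v\}\times D)=q(v)\bar\alpha(C,D)/m(C)$, summing (2) over $v'$ gives $\alpha(u,u')q(v)/m(C)$. Thus $r(u,v)=p(u)q(v)/m(C)$ for $u,v\in C$. This is a coupling of $p$ and $q$, and the first transition equation holds. The second follows in the same way. ∎

With refined labels, $c$ and $w$ determine each other. The same is true for simple unweighted graphs with multiweight labels: once the degree is known, the law of a neighbour's colour is equivalent to the multiset of neighbours' colours. By Theorem A, the two labellings therefore give the same set $\mathcal Z(G,H)$ on these graphs.

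In both cases the colour of $u$ determines $p(u)$. Condition 2 then says that every colour occurs equally often in $G$ and $H$. In particular, on simple unweighted graphs with multiweight labels, OGJ has *exactly* the distinguishing power of colour refinement.

## 3. Passing to the skeleton

A *coloured graph* $F$ is a simple graph partitioned into named cells, such that every vertex of a cell $C$ has the same number $d_{CD}$ of neighbours in a cell $D$. Isolated vertices are allowed, and isomorphisms must preserve each cell. Skeletons are coloured graphs.

The numbers $|C|$ and $d_{CD}$ are the *parameters* of $F$. Since the colouring is already stable, $F$ is amenable exactly when its parameters determine it up to isomorphism.

An *arc* is an ordered pair of adjacent vertices. Its *type* is the ordered pair of their cells. Let $\Pi(F)$ be the set of pairs $(X,Y)$ of nonnegative matrices, indexed by vertices and by arcs respectively, such that:

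* $X$ is doubly stochastic and vanishes between different cells;
* $Y$ vanishes between arcs of different types, and $Y(uu',vv')=Y(u'u,v'v)$;
* $\sum_{v'}Y(uu',vv')=X(u,v)$ for every arc $uu'$ and vertex $v$;
* $\sum_{u'}Y(uu',vv')=X(u,v)$ for every arc $vv'$ and vertex $u$.

A random automorphism $g$ *represents* $(X,Y)$ if $X(u,v)=\Pr(gu=v)$ and $Y(e,f)=\Pr(ge=f)$. Almost surely, such a $g$ is *supported* by the point, meaning that $Y(e,ge)>0$ for all arcs $e$. Call $F$ *exact* if every point of $\Pi(F)$ is represented.

The *barycentre* of $\Pi(F)$ has $X=1/|C|$ on $C\times C$, and $Y=1/N$ on each type with $N$ arcs. If it is represented, then the automorphism group is transitive on every cell and every arc type.

**Lemma 1.** A graph $G$ is exact if and only if it is uniform and its skeleton is exact.

*Proof.* For $H=G$, the joining (2) is positive on every pair of arcs of the same type, including loops. If $G$ is exact, its automorphisms are therefore transitive on each arc type and each cell. Hence $G$ is uniform.

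Now let $G$ be uniform, with skeleton $F$. Then $G$ and $F$ have the same automorphisms. By Theorem A, a zero-cost joining pairs only arcs of the same type. The substitution
$$X(u,v)=\frac{r(u,v)}{p(u)},\qquad Y(uu',vv')=\frac{\gamma((u,v),(u',v'))}{\alpha(u,u')}$$
turns the joining equations into those of $\Pi(F)$. Entries for loops are forced to equal $\alpha(u,u)X(u,v)$ and impose no further constraint. We obtain an affine bijection $\mathcal Z(G,G)\to\Pi(F)$ that takes $\gamma_g$ to the point represented by $g$. ∎

**Lemma 2.** With refined labels, $G$ is solved if and only if it is uniform and its skeleton is both exact and amenable.

*Proof.* By Lemma 1 we may assume that $G$ is uniform, with exact skeleton $F$.

If $\mathcal Z(G,H)\ne\emptyset$, each refined label occurs equally often in $G$ and $H$. A refined label determines the primary label, the loop weight, and the multiset of pairs (weight, label) over the other neighbours. So $H$ arises from a coloured graph $F'$ with the parameters of $F$, by assigning weights, loops and primary labels as in $G$.

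Conversely, any $H$ constructed in this way has the same refined labels on corresponding cells, by induction on $t$. Hence $\mathcal Z(G,H)\neq\emptyset$ by Theorem A. Finally, $H\cong G$ if and only if $F'\cong F$. ∎

## 4. Reduction rules

We use Birkhoff's theorem: every doubly stochastic matrix is the mean of a random permutation matrix. A *line sum* is a row sum or a column sum.

**Proposition 3.** Let $F$ be a coloured graph.

1. $F$ is exact if and only if its components are exact and any two components meeting a common cell are isomorphic.
2. If $F$ is a cycle, it is exact.
3. Suppose $F$ is connected and every $d_{CD}\le1$. Then $F$ is exact if and only if its cells are orbits.
4. Suppose $F'$ arises from $F$ by one of (R1)–(R3). Then $F$ is exact if and only if $F'$ is exact. The same holds for amenability.

*Proof.* (1) If $F$ is exact, its cells are orbits, so components meeting a common cell are isomorphic. A point for one component extends by the identity on the others, so the components are exact.

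Conversely, take $(X,Y)\in\Pi(F)$ and components $K,L$. For an arc $uu'$ of $K$, summing $Y(uu',\cdot)$ over the arcs of $L$ gives
$$\sum_{v\in L}X(u,v)=\sum_{v\in L}X(u',v).$$
So $X|_{K\times L}$ has constant row sums, and likewise constant column sums. If it is nonzero, then $K\cong L$, so the two constants have a common value $\lambda_{KL}$. Otherwise put $\lambda_{KL}=0$.

When $\lambda_{KL}>0$, the $K\times L$ part of $(X,Y)$, divided by $\lambda_{KL}$, is represented by a random isomorphism $K\to L$, because $K$ is exact. The matrix $(\lambda_{KL})$ is doubly stochastic. Choose a random permutation of the components with this mean, and then apply the corresponding random isomorphisms.

(2) Index the cycle by $\mathbb Z_n$. For fixed $u,v$, the $2\times2$ matrix $Y((u,u\pm1),(v,v\pm1))$ has all line sums equal to $X(u,v)$. Its diagonal entries therefore have a common value $a(u,v)$, and its other two entries have a common value $b(u,v)$. Reversing arcs gives
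$$a(u,v)=a(u+1,v+1),\qquad b(u,v)=b(u+1,v-1).$$
The point is thus a convex combination of rotations and reflections. Those with positive coefficient preserve the cells.

(3) Necessity follows from the barycentre. Suppose the cells are orbits. Two automorphisms that agree at one vertex agree everywhere. Hence the graphs of the automorphisms partition the pairs of vertices lying in a common cell. For arcs of the same type, the equations give $X(u,v)=Y(uu',vv')=X(u',v')$. So $X$ is constant on the graph of each automorphism, and these constants are the required probabilities.

(4) We first treat exactness. For (R1), the entries of $Y$ on arcs at the deleted vertex are determined by $X$ and impose no constraint. Every automorphism of $F'$ extends to $F$. For (R3), apply parts 1 and 2, noting that a single vertex and a single edge are exact.

For (R2), an edge inside a two-vertex cell $D$ can be ignored: its entries are determined by $X$, and both permutations of $D$ preserve it. Points and automorphisms restrict from $F$ to $F'$. It suffices to show that every point of $\Pi(F')$ extends to $\Pi(F)$, and that a point of $\Pi(F)$ is represented whenever its restriction is. There are two cases.

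*Each $y\in D$ has a unique neighbour $\pi(y)\in C$.* The new entries of $Y$ are determined by $X$. The remaining constraint is that $X|_{\pi^{-1}(x)\times\pi^{-1}(x')}$ has all line sums equal to $X(x,x')$. Constant submatrices give an extension of any point.

Given $g$ representing the restriction, choose for each $x\in C$ a random bijection $\pi^{-1}(x)\to\pi^{-1}(gx)$ whose mean is the normalized submatrix. The resulting automorphism represents the whole point.

*$C=\{x_1,x_2\}$ is completely joined to $D$.* As in part 2, the matrix $(Y(x_iy,x_jy'))_{i,j}$ has equal diagonal entries $S(y,y')$ and equal off-diagonal entries $T(y,y')$. The constraints say that $X|_{D\times D}=S+T$, that $S$ has line sums $X(x_1,x_1)$, and that $T$ has line sums $X(x_1,x_2)$. Constant matrices give an extension of any point.

Given $g$ representing the restriction, choose a random permutation of $D$ whose mean is the normalization of $S$ if $gx_1=x_1$, and of $T$ otherwise. This represents the whole point.

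For amenability, note that each rule depends only on the parameters. Any coloured graph with the parameters of $F'$ extends to one with the parameters of $F$. Any isomorphism between two such smaller graphs extends over the deleted cells. For (R3) this holds because each listed graph is determined by its parameters. These facts give both implications. ∎

## 5. Regular blocks

A *block* of $F$ is the graph inside one cell, or the bipartite graph between two cells, provided it has an edge. We regard it as a coloured graph with one or two cells. On a two-cell block we specify $Y$ in one direction only, since reversal determines the rest.

Once $X$ is fixed, the constraints on $Y$ for different blocks are independent. This gives a **replacement principle**: the restriction of a point of $\Pi(F)$ to a block $B$ may be replaced by any point of $\Pi(B)$ with the same $X$.

Call a point *flat* if its $X$ is that of the barycentre. Call $B$ *flat-exact* if all flat points of $\Pi(B)$ are represented. By replacement in the barycentre, every block of an exact coloured graph is flat-exact.

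**Lemma 4.** The one-cell graph $K_4$ is not flat-exact. The two-cell graph $K_{3,3}$ has a flat point that supports no automorphism. The one-cell graph $K_{3,3}$ is not flat-exact.

*Proof.* On $K_4$, whenever $a,b,c,d$ are distinct, put
$$Y(ab,ba)=\tfrac14,\qquad Y(ab,ad)=Y(ab,cb)=Y(ab,cd)=\tfrac18.$$
Let all other entries be zero. This matrix is symmetric and invariant under reversal. Fixing the first arc and the tail of the second gives sum $1/4$, so it defines a flat point.

A supported permutation is an involution, since $ga=b\neq a$ forces $gb=a$. It fixes no arc, so it has at most one fixed point, and hence none. This is incompatible with $X(a,a)=1/4$.

For $K_{3,3}$ we use an expression borrowed from the Bell inequality of [10]. Identify each side with $\mathbb Z_3$, and write $[z]\in\{0,1,2\}$ for the residue of $z$. For arcs $ab$ and $a'b'$ from the first side to the second, put
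$$x_1=a'-a,\quad x_2=a'+a,\quad y_1=b'-b,\quad y_2=b'+b,$$
$$N=[x_1-y_1]+[y_1-x_2]+[x_2-y_2]+[y_2-x_1-1],\qquad Y(ab,a'b')=\frac{N-2}{18}.$$
Since $N\equiv2\pmod3$, we have $Y\geq0$. If one of $a,a',b,b'$ varies and the other three are fixed, each bracket runs through $0,1,2$. The corresponding sum of $Y$ is $(12-6)/18=1/3$. So this is a flat point.

Every permutation of $\mathbb Z_3$ has the form $a\mapsto\pm a+k$. Along its graph, one of $x_1,x_2$ is constant and the other takes all three values. The same holds for $y_1,y_2$. Given a permutation of each side, choose $a$ so that the bracket containing the varying $x$ and the constant $y$ vanishes. Choose $b$ so that the bracket containing the constant $x$ and the varying $y$ vanishes. Then $N\le4$, so $N=2$ and $Y=0$. No automorphism is supported.

For the one-cell graph, average this point with its composition with an automorphism exchanging the sides. The result is flat. A representing automorphism would preserve the sides with probability $1/2$, and would then be supported by the original point. ∎

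**Proposition 5.** No regular block of degree $d\ge3$ is flat-exact.

*Proof.* Suppose $B$ is such a block and is flat-exact. Its cells have a common size $s$. By the barycentre, its automorphisms are transitive on edges and on each cell. In particular, its components are isomorphic. Say there are $k$ of them.

Take a flat point of a component $K$. Copy it to all $k^2$ pairs of components through fixed isomorphisms, and divide by $k$. This is a flat point of $B$. Conditioning a representing automorphism on $gK=K$ shows that $K$ is flat-exact. So we may assume that $B$ is connected.

If $d$ is odd, $B$ has a perfect matching. Indeed, it is either regular bipartite, or connected and vertex-transitive of even order [11, Theorem 3.5.1]. By Petersen's 2-factor theorem, the edges therefore split into $\lfloor d/2\rfloor$ two-factors and, for odd $d$, a perfect matching.

Orient each cycle of each two-factor. Label the forward and backward arcs of the $i$th factor $i^+$ and $i^-$, and label the matching arcs $0$. Every vertex is the tail of exactly one arc with each label.

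For two such labellings $\lambda,\lambda'$, put $Y(e,f)=1/s$ if $e,f$ have the same type and $\lambda(e)=\lambda'(f)$, and put $Y(e,f)=0$ otherwise. This is a flat point. Consequently:

$(*)$ For any $u,v$ in the same cell, some automorphism $g$ satisfies $gu=v$ and $\lambda'(ge)=\lambda(e)$ for all arcs $e$.

Let $L$ be a cycle of one of the two-factors, and obtain $\lambda'$ from $\lambda$ by reversing $L$. If $B-E(L)$ were connected, the automorphism given by $(*)$ with $v=u$ would fix every vertex, because $\lambda=\lambda'$ outside $L$. That would give $\lambda=\lambda'$ everywhere. Hence **$B-E(L)$ is disconnected for every such $L$.**

Suppose a two-factor has several cycles. Some edge joins two different ones, and this edge meets every cell of $B$. By $(*)$ with $\lambda'=\lambda$, every vertex lies on such an edge. Contract the cycles of this factor, and choose $L$ corresponding to a non-cut vertex of the resulting connected graph. Then $B-V(L)$ is connected, and every vertex of $L$ has a neighbour in it. So $B-E(L)$ is connected, a contradiction.

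Thus all the two-factors are Hamilton cycles. There is only one, since a second would keep $B-E(L)$ connected. Hence $d=3$.

Applying $(*)$ to the reversal of $L$ shows that the reflection of $L$ fixing any given vertex preserves the matching. So the matching joins antipodal vertices of $L$. If $B$ has at least 8 vertices, a matching edge lies in two 4-cycles, whereas an edge of $L$ lies in only one. This contradicts edge-transitivity. The remaining possibilities are $K_4$ and $K_{3,3}$, which Lemma 4 excludes. ∎

**Proof of Theorem C.** Exactness always implies that the cells are orbits, by the proof of Lemma 1.

(1) Necessity follows at once. If all cells are singletons, $G$ is uniform and its skeleton is exact by (R1). Also $G\cong\bar G$, so Theorem A gives detection.

(2) Each vertex has at most one neighbour in each cell. If the cells are orbits, so are the arc types, and $G$ is uniform. Apply Lemma 1 and Proposition 3(3).

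(3) The first two assertions follow from Lemma 1 and Proposition 5. A vertex-transitive graph has one cell. If its degree is at most 2, its components are isomorphic edges or cycles, and Proposition 3(1),(2) applies. ∎

## 6. The classification

Call a cell *heterogeneous* if it induces neither an edgeless nor a complete graph. Link two cells if the bipartite graph between them is neither edgeless nor complete. Call the connected components of this relation *clusters*. We use the following result.

**Structure theorem (Arvind, Köbler, Rattan and Verbitsky [6]; see also [7]).** In an amenable coloured graph:

* Every cell induces an edgeless graph, a complete graph, a perfect matching, the complement of a perfect matching, or a 5-cycle.
* The bipartite graph between two cells is edgeless, complete, a disjoint union of equal stars with the centres forming one cell, or the bipartite complement of such a union.
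* The links in each cluster form a tree. If it is rooted at any cell of minimum size, cell sizes do not decrease away from the root. The cluster has at most one heterogeneous cell, and that cell has minimum size.

**Proposition 6.** A coloured graph is both amenable and exact if and only if it is peelable.

*Proof.* Peelable graphs are amenable and exact by Proposition 3(4). Conversely, let $F$ be amenable and exact. By (R1) we may assume that it has no singleton cells. Write $\Gamma=\operatorname{Aut}(F)$.

**Step 1: the possible blocks.** By Proposition 5, each cell induces an edgeless graph, a perfect matching, or a cycle of length 3, 4 or 5. Heterogeneous cells have at least four vertices.

Consider linked cells $C,D$ with $|C|=s$ and $|D|=st$. There is a $t$-to-one map $\pi:D\to C$ such that adjacency of $x\in C$ and $y\in D$ means either $x=\pi(y)$ or $x\ne\pi(y)$. We call the first kind a *star block*. For $s=2$, the second kind is also a star block.

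We claim that for $s\ge3$ the second kind occurs only when $(s,t)=(3,1)$, that is, as a hexagon. Note that every automorphism of the block commutes with $\pi$.

Suppose $s\ge4$. The corresponding block with $t=1$ is regular of degree $s-1$, so it has an unrepresented flat point $Y_1$. Then
$$Y(xy,x'y')=Y_1\big(x\pi(y),\,x'\pi(y')\big)/t$$
is a flat point of our block. A representation of it would project to a representation of $Y_1$, which is impossible.

Suppose $s=3$ and $t\ge2$. Identify $C$ with $\mathbb Z_3$ and define $\varepsilon(xy)\in\{\pm1\}$ by $\varepsilon(xy)\equiv\pi(y)-x \pmod 3$. Choose one vertex in each fibre of $\pi$, and obtain $\varepsilon'$ by changing the signs on the six edges at these vertices. Both signings sum to zero at every vertex. Hence
$$Y(e,f)=\frac{1+\varepsilon(e)\varepsilon'(f)}{6t}$$
is a flat point. A supported automorphism carries $\varepsilon$ to $\varepsilon'$. But every automorphism carries $\varepsilon$ to $\pm\varepsilon$, and $\varepsilon'\neq\pm\varepsilon$. This proves the claim.

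Define the *order* of a cluster to be its minimum cell size, and call the cells of that size *minimal*. Root a cluster at a minimal cell $R$. Composing the maps $\pi$ gives a $\Gamma$-equivariant surjection with equal fibres from each cell of the cluster onto $R$. In particular, the minimal cells are equivariantly identified with each other. Moreover:

$(\dagger)$ If the cluster has no heterogeneous cell, every permutation of $R$ extends to an automorphism of $F$ that is the identity outside the cluster.

To see this, extend the permutation down the tree, compatibly with the maps $\pi$. All other blocks meeting the cluster are complete graphs or complete bipartite graphs, so they are preserved.

From now on, *complete block* means a complete bipartite block between two cells.

**Step 2: complete blocks.** *The two cells of a complete block are minimal cells of different clusters. Neither cluster has a heterogeneous cell. One of the two cells has size 2.*

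Let the cells be $C,D$, and choose distinct $x_1,x_2\in C$. Put $S=zz^{\mathsf T}$, where $z=\mathbf 1_{x_1}-\mathbf 1_{x_2}$. Let $T$ be any $D\times D$ matrix with zero line sums and entries in $[-1,1]$. Then
$$Y(xy,x'y')=\frac{1+S(x,x')T(y,y')}{|C||D|}$$
is a flat point of the block. Insert it into the barycentre of $F$, and let $g$ represent the result. Conditional on $gx_1=x_1$, the mean permutation matrix of $g|_D$ is $(J+T)/|D|$, where $J$ is the all-ones matrix.

So the linear span of the matrices of $\Gamma|_D$ contains every permutation matrix. The matrix of a $\Gamma$-invariant binary relation on $D$ commutes with this span. Every such relation is therefore invariant under all permutations of $D$.

Apply this to the relation of lying in the same fibre of $D\to R$, where $R$ is a minimal cell of the cluster of $D$. Since $|R|\ge2$, the fibres are singletons, so $D$ is minimal. A heterogeneous cell in this cluster would be minimal, and would transfer to $D$ an invariant graph that is neither edgeless nor complete. So there is no such cell. The same arguments apply to $C$.

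If $C$ and $D$ lay in one cluster, the equivariant bijection between them would give a proper invariant subset of the edges of the block. This contradicts transitivity on arc types.

Finally, suppose $|C|,|D|\ge3$, and choose triples $C'\subseteq C$ and $D'\subseteq D$. By $(\dagger)$, some random automorphism induces independent uniform permutations of $C'$ and $D'$. In the point it represents, replace the entries $1/9$ for pairs of arcs from $C'$ to $D'$ by those of Lemma 4. All required sums are unchanged. An automorphism representing the new point would preserve both triples and be supported by the point of Lemma 4, which is impossible.

**Step 3: clusters of order $n\ge3$.** Call a block *special* if it is a triangle, a hexagon or a complete block. *At most one special block meets a cluster of order $n\geq 3$.*

Suppose that two special blocks $B_1,B_2$ meet it. Their cells in this cluster are minimal, and we identify these cells equivariantly with $\mathbb Z_n$. The cluster has no heterogeneous cell. This follows from Step 2 if some $B_i$ is complete, and from $n=3$ otherwise.

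Any remaining cell of $B_1$ or $B_2$ has size 2 and lies in a cluster of order 2. By $(\dagger)$, some random automorphism acts uniformly on $\mathbb Z_n$ and fixes each of these two-vertex cells pointwise with probability $1/n$. Let $(X,Y)$ be the point it represents.

Given a permutation $\sigma$ of $\mathbb Z_n$, define automorphisms $h_k$ of $B_i$ for $k\in\mathbb Z_n$. On cells of size $n$, let $h_k(j)=\sigma(j+k)$. On the two-vertex cell, if there is one, let $h_k$ be the identity for $k=0$ and the swap otherwise. A uniformly chosen $h_k$ represents a point of $\Pi(B_i)$ whose vertex matrix agrees with $X$.

The map $h_0$ differs from every other $h_k$ at every vertex, and $B_i$ is connected. So a supported automorphism that agrees with $h_0$ at one vertex agrees with it throughout $B_i$.

Insert these points into $(X,Y)$, taking $\sigma$ to be the identity for $B_1$ and a transposition for $B_2$. Let $j$ be a fixed point of the transposition. A representing automorphism fixes $j$ with probability $1/n$. On that event it acts on $\mathbb Z_n$ both as the identity and as the transposition, a contradiction.

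**Step 4: no cycles of clusters.** *The multigraph whose vertices are the clusters and whose edges are the complete blocks is a forest.*

Suppose it has a cycle, possibly of length 2. By Step 3, all clusters on the cycle have order 2. By Step 2, all its blocks are copies of $K_{2,2}$. For a cluster $A$ of order 2, let $\chi_A(g)=1$ if $g$ fixes its minimal cells pointwise, and $\chi_A(g)=-1$ otherwise.

Take a block between clusters $A,A'$ on the cycle, and a sign $\eta$. Exactly two automorphisms of the block have signs on its two cells with product $\eta$. They differ at every vertex. Their average is therefore flat and supports only those two automorphisms. Inserting it into the barycentre forces $\chi_A(g)\chi_{A'}(g)=\eta$.

Do this on every block of the cycle, choosing signs $\eta$ with product $-1$. The product of the left sides is 1, so the resulting point is not represented. This is a contradiction.

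**Step 5: peeling.** By Steps 2 and 4 and the structure theorem, adjacency between distinct cells defines a forest. Consider one of its trees.

Suppose it has no cell of size 2. Then it has no complete block and is a single cluster of order at least 3. It contains at most one of the following: a heterogeneous cell, a triangle, a hexagon. This follows from Step 3, since a heterogeneous cell forces order at least 4.

Root the tree at a cell of that object, or at any minimal cell if there is no such object. Every cell outside the root and that object contains no edge, and each of its vertices has exactly one neighbour in the parent cell. Delete these cells from the leaves inward by (R2), and finish with (R3).

Now suppose the tree has a cell of size 2, and root it there. Each of its clusters either has order 2, or has a complete block as its only special block. In a cluster of order 2, all cell sizes are even. It follows that there are no heterogeneous cells, triangles or hexagons. Thus only cells of size 2 can contain an edge.

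A cluster of order at least 3 meets only the complete block through which it is entered from the root. Hence the parent cell of every complete block has size 2. Every cluster is entered at a minimal cell, so in each star block every vertex of the child has exactly one neighbour in the parent. Rule (R2) deletes all non-root cells, and (R3) deletes the root. ∎

**Proof of Theorem B.** The classification follows from Lemma 2 and Proposition 6.

For simple unweighted graphs, Section 2 shows that multiweight labels and refined labels give the same zero-cost joinings. Such graphs are uniform, because degrees are constant on cells. With refined labels, any graph having a zero-cost joining with a simple unweighted graph is itself simple and unweighted. This proves the last assertion.

Weighted colour refinement computes the cells in at most $|U|$ rounds, and uniformity can then be checked directly. By Propositions 3(4) and 6, each rule preserves peelability in both directions. The rules can therefore be applied greedily in any order, which gives a polynomial-time test. ∎

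For example, $K_4$ and $K_5$ minus an edge are amenable, so their classical polytopes are integral. Neither is peelable, so neither is exact. Their cells are already orbits, so no isomorphism-invariant secondary labelling makes them exact.

## 7. Forests

**Proof of Corollary D.** First use refined labels. Suppose the edges between two cells, possibly equal, had two different weights. Then every vertex of those cells would meet at least two of these edges, which would produce a cycle. So $G$ is uniform.

Every nonempty coloured forest has a cell whose vertices have degree at most 1. Such a cell can be deleted by (R2) or (R3). Thus the skeleton is peelable, and $G$ is solved.

It remains to show that, for loopless $H$, a joining $\gamma$ with zero multiweight cost also has zero refined cost. We first claim that $\gamma$ pairs each arc $uu'$ of $G$ only with arcs of the same weight. We use induction on the size of the component of $u$ after the edge $uu'$ is deleted.

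Let $r(u,v)>0$. Take one step from $(u,v)$ according to $\gamma$, and let $W,W'$ be the weights of the two arcs traversed. Since $u$ and $v$ have the same multiweight, $W$ and $W'$ have the same law.

For every other neighbour $u''$ of $u$, the induction hypothesis applies to the arc $u''u$. By symmetry of $\gamma$, it follows that $W=W'$ outside the event that the first coordinate moves to $u'$. So $W$ and $W'$ also have the same law on that event. There $W$ is the constant $\alpha(u,u')$, which proves the claim.

We now show by induction that $w_t(u)=w_t(v)$ on $\operatorname{supp}r$. The case $t=0$ holds because there are no loops. By the claim and the induction hypothesis, the pair (weight of the step, $w_t$ of its endpoint) has the same law from $u$ and from $v$. The number of neighbours of $u$ giving a pair $(a,\kappa)$ is its probability multiplied by $p(u)/a$. Since $p(u)=q(v)$, these numbers agree for $u$ and $v$. Hence $w_{t+1}(u)=w_{t+1}(v)$. ∎
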